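\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[CscK metrics with arbitrary cone angles]{Constant scalar curvature K\"ahler metrics\\ with arbitrary cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

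\begin{abstract}
In this paper, we prove that properness of the log $K$-energy implies the existence of a weakly conical cscK (constant scalar curvature K\"ahler) metric, with no upper bound on the cone angles. This extends Troyanov's theorem on Riemann surfaces to all dimensions. For angles larger than $2\pi$ the log $K$-energy need not be convex, and the usual continuity argument is not available. We show nevertheless that every local minimizer in $(\cE^1,d_1)$ is such a metric. The proof combines an approximation by a pair of Monge--Amp\`ere equations with a compactness theorem for metrics whose scalar curvature is bounded in $L^q$ up to an error which is small in $L^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. This paper is concerned with cscK metrics in $[\omega]$ which have cone angles $2\pi\beta_i$ along divisors $D_i$. The numbers $\beta_i$ are positive, and we are mainly interested in the case where some of them exceed $1$.

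We first recall the history of the problem. For $n=1$, Troyanov \cite{Tr} proved that a metric of constant curvature with the given angles exists whenever
\begin{equation}\label{troy}
\chi(X)+\sum_i(\beta_i-1)<2\min\{1,\min_i\beta_i\}.
\end{equation}
This is the range in which the relevant energy is proper, and it allows angles of any size. Outside this range there are further solutions, which are found by min-max methods (see for instance \cite{BDM}).

In higher dimensions, conical K\"ahler--Einstein metrics with angles below $2\pi$ are well understood \cite{Do,JMR,GP}. The K\"ahler--Einstein equation is a Monge--Amp\`ere equation, and weak solutions with angles above $2\pi$ already appear in Yau's paper \cite{Yau}. The cscK equation has order four. In the smooth case, Chen and Cheng \cite{CC1,CC2} proved that properness of the $K$-energy implies existence. They also proved the conjecture of Darvas and Rubinstein \cite{DR} that minimizers of finite energy are smooth. Zheng \cite{Zhe} extended the existence theorem to angles at most $2\pi$; see \cite{AHZ} for applications. There are versions for singular varieties, due to Pan--T\^o \cite{PT}, Boucksom--Jonsson--Trusiani \cite{BJT} and, most recently, Liu \cite{Liu}.

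In all of these settings the $K$-energy is convex along geodesics. Convexity makes each solution on a continuity path a minimizer, and this is how properness gives a bound on its entropy. When $\beta_i>1$, the Ricci current has a negative part along $D_i$, and convexity is lost. To our knowledge the following question has remained open for $n\geq2$.

\begin{ques}\label{q}
Does properness of the log $K$-energy imply the existence of a cscK metric with the prescribed cone angles, when these are allowed to exceed $2\pi$?
\end{ques}

To state our answer we fix some notation. From now on $n\geq 2$. Let $D_1,\dots,D_m$ be reduced effective divisors without common components, and let $D$ be their union. Let $s_i$ be a defining section of $D_i$, and let $\theta_i$ be the curvature form of a smooth metric on $\mathcal O(D_i)$ for which $|s_i|\leq1$. Put
\[
V=\int_X\omega^n,\qquad dV=\frac{\omega^n}{V},\qquad w=c\prod_i|s_i|^{2\beta_i-2},\qquad \mu=w\,dV,
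\]
where $c$ is chosen so that $\mu(X)=1$. We assume throughout that
\begin{equation}\label{klt}
w\in L^r(dV)\quad\text{for some }r>1.
\end{equation}
This is automatic if $D$ has simple normal crossings, or if all $\beta_i\geq1$. On $X\setminus D$, the Ricci form of $\mu$ is
\[
\eta=\Ric(\omega)+\sum_i(\beta_i-1)\theta_i .
\]
This form is smooth on all of $X$. For a closed $(1,1)$ form $\chi$ we write $\ul\chi=\frac nV\int_X\chi\wedge\omega^{n-1}$. We also write $\omega_\vp=\omega+\ddb\vp$ and $\nu_\vp=\omega_\vp^n/V$.

\begin{defn}\label{def}
A \emph{weakly conical cscK metric} with angles $2\pi\beta_i$ along $D_i$ is a current $\omega_\vp\geq0$, with $\vp$ H\"older continuous on $X$, such that
\begin{enumerate}
\item on $X\setminus D$, $\omega_\vp$ is a smooth K\"ahler metric with scalar curvature $\ul\eta$;
\item $C^{-1}\mu\leq\nu_\vp\leq C\mu$ for some $C>0$.
\end{enumerate}
\end{defn}

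By (2), the Ricci current of $\omega_\vp$ is $2\pi\sum(1-\beta_i)[D_i]+\eta-\ddb u$ with $u$ bounded. On a Riemann surface the definition gives the usual conical metrics. The log $K$-energy is the functional
\[
K(\vp)=\Ent(\nu_\vp|\mu)-J_\eta(\vp)
\]
on the space $\cE^1$ of finite energy potentials; see Section 2 for the notation. We call $K$ \emph{proper} if $K(\vp)\to+\infty$ whenever $\vp\in\cE^1$, $\sup\vp=0$ and $d_1(0,\vp)\to\infty$.

We allow a compact group $\Gamma$ of automorphisms preserving $[\omega]$ and each $D_i$. After averaging, $\omega$ and the $|s_i|$ are invariant. The main case is the trivial group. The answer to Question \ref{q} is affirmative.

\begin{thm}\label{main1}
Let $\beta_i>0$ satisfy \eqref{klt}. If $K$ is proper on $\Gamma$-invariant potentials, then $[\omega]$ contains a weakly conical cscK metric with angles $2\pi\beta_i$ along $D_i$. It minimizes $K$ among $\Gamma$-invariant potentials.
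\end{thm}

This follows from a regularity theorem in which no properness is assumed. Since $K$ need not be convex, we state it for local minimizers.

\begin{thm}\label{main2}
Let $\vp_*\in\cE^1$ be $\Gamma$-invariant, with $K(\vp_*)<\infty$. Suppose that for some $\rho>0$ we have $K(\vp)\geq K(\vp_*)$ for all $\Gamma$-invariant $\vp\in\cE^1$ with $d_1(\vp,\vp_*)\leq\rho$. Then $\omega_{\vp_*}$ is a weakly conical cscK metric.
\end{thm}

\begin{rem}
The converse of Theorem \ref{main1} fails for large angles, already on $\mathbb P^1$. The pullback of the round metric by a general rational map of degree $d\geq2$ has $2d-2$ cone points of angle $4\pi$. The left side of \eqref{troy} is then $2d>2$, and $K$ is unbounded from below.

We also stress that Definition \ref{def} prescribes the angles through the volume form. We do not prove that the metric is quasi-isometric to a model cone.
\end{rem}

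As a first application, the cone angle can be increased past $2\pi$. Let $K_0$ be the usual $K$-energy.

\begin{cor}\label{cor1}
Suppose $K_0\geq\sigma J_\omega-C$ on $\cE^1$ for some $\sigma>0$. By \cite{BDL2}, this holds if $[\omega]$ contains a cscK metric and $\mathrm{Aut}(X)$ is discrete. Then a weakly conical cscK metric exists in each of the following cases:
\begin{enumerate}
\item $|\beta_i-1|<\eps$ for all $i$, where $\eps>0$ depends on $(X,\omega)$ and the $D_i$;
\item $\beta_i\geq1$ for all $i$, and $\sum(\beta_i-1)[\theta_i]=t[\omega]$ with $t<\sigma$.
\end{enumerate}
\end{cor}

The second application is a criterion of the type found by Li--Shi--Yao \cite{LSY} in the smooth case. Let $\lambda_\mu$ be the supremum of those $a$ for which $\Ent(\nu_\vp|\mu)-aJ_\omega(\vp)$ is bounded from below on $\cE^1$. This number is positive.

\begin{cor}\label{cor2}
Suppose that for some $a<\lambda_\mu$ both classes
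\[
a[\omega]-[\eta]\qquad\text{and}\qquad(a-\ul\eta)[\omega]+(n-1)[\eta]
\]
are K\"ahler. Then $[\omega]$ contains a weakly conical cscK metric.
\end{cor}

For $n=1$ this hypothesis reduces to \eqref{troy}. If $-[\eta]$ is K\"ahler, it holds with $a=0$ for all classes near $-[\eta]$, whatever the size of the angles.

We now describe the proof. Boucksom and Jonsson \cite{BJ} observed that $J_\eta$ is the derivative of the energy of the measure $\nu_\vp$ as the K\"ahler form moves in the direction $\eta$. We replace this derivative by a difference quotient with step $\delta$. (Darvas and Zhang \cite{DZ} use a related regularization of the entropy term.) Minimizers of the new functional solve a pair of Monge--Amp\`ere equations, so they are smooth once $\mu$ has been smoothed.

Each of the two metrics satisfies one half of the scalar curvature equation, as an inequality. This suffices for the $C^0$ estimate and the integral Laplacian estimate of Chen and Cheng. It does not suffice for their pointwise estimate, because the error in the equation is small only in $L^1$. The following compactness theorem closes the gap. Here $\cH$ is the space of smooth K\"ahler potentials and $R_\vp$ is the scalar curvature of $\omega_\vp$.

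\begin{thm}\label{main3}
There is $q=q(n)<\infty$ with the following property. Let $\vp_k\in\cH$, and suppose that $R_{\vp_k}=f_k+e_k$, where
\[
\|\vp_k\|_\infty+\Ent(\nu_{\vp_k}|dV)+\|f_k\|_{L^q(\nu_{\vp_k})}\leq C,\qquad \|e_k\|_{L^1(\nu_{\vp_k})}\to0.
\]
If $\vp_k\to\vp$ in $L^1$, then $\vp\in C^{3,\gamma}$ for some $\gamma>0$, $\omega_\vp>0$, and $\log(\omega_\vp^n/\omega^n)\in W^{2,p}$ for some $p>2n$.
\end{thm}

We do not estimate the $\vp_k$ themselves. We use the convexity of $K_0$ to find nearby potentials whose scalar curvature is bounded in $L^q$.

The paper is organized as follows. Section 2 collects the results that we quote. Section 3 contains the apriori estimates. In Section 4 we prove Theorem \ref{main3}. In Section 5 we introduce the approximating system and prove Theorem \ref{main2}. In Section 6 we deduce Theorem \ref{main1} and its corollaries.

\section{Preliminaries}

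We write $\Delta_\vp h=\tr_\vp\ddb h$ and $|\partial h|_\vp^2=g_\vp^{i\bar j}h_ih_{\bar j}$.

\subsection{Energy and entropy}
For a K\"ahler form $\vartheta$ with volume $V_\vartheta$, put
\[
\MA_\vartheta(\vp)=\frac{(\vartheta+\ddb\vp)^n}{V_\vartheta},\qquad E_\vartheta(\vp)=\int_0^1\!\!\int_X\vp\,\MA_\vartheta(t\vp)\,dt,
\]
and let $E=E_\omega$. For a smooth closed $(1,1)$ form $\chi$, put
\begin{equation}\label{J}
J_\chi(\vp)=\frac{d}{da}\Big|_{a=0}E_{\omega+a\chi}(\vp)=\frac1V\sum_{j=0}^{n-1}\int_X\vp\,\chi\wedge\omega_\vp^j\wedge\omega^{n-1-j}-\ul\chi\, E(\vp).
\end{equation}
Its first variation is $\int\dot\vp\,(\tr_\vp\chi-\ul\chi)\,d\nu_\vp$. Changing $\chi$ within its class changes $J_\chi$ by a bounded amount. We have $J_\omega(\vp)=E(\vp)-\int\vp\,d\nu_\vp\geq0$.

The space $(\cE^1,d_1)$ is the completion of $\cH$ for the $L^1$ Mabuchi distance \cite{Da}. By \cite{Da,BDL1}, $J_\chi$ extends continuously to $\cE^1$, and
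\begin{equation}\label{Jbd}
|J_\chi(\vp)|\leq C_\chi d_1(0,\vp),\qquad d_1(0,\vp-\sup\vp)\leq C(J_\omega(\vp)+1).
\end{equation}

For probability measures, $\Ent(\nu|\nu')=\int\log(d\nu/d\nu')\,d\nu\in[0,\infty]$. It is convex, jointly weakly lower semicontinuous, and zero only for $\nu=\nu'$. It satisfies
\begin{equation}\label{dual}
\int_X h\,d\nu\leq\Ent(\nu|\nu')+\log\int_X e^h d\nu'.
\end{equation}
If $W\,dV$ is a probability measure, the choice $h=r\log W$, $\nu'=dV$ gives
\begin{equation}\label{entcomp}
(1-1/r)\Ent(\nu|dV)\leq\Ent(\nu|W\,dV)+\log\|W\|_{L^r}.
\end{equation}
When no reference measure is named, entropy is taken relative to $dV$. The usual $K$-energy is $K_0(\vp)=\Ent(\nu_\vp|dV)-J_{\Ric(\omega)}(\vp)$, and $\ul R$ denotes the average scalar curvature.

\begin{thm}[\cite{BBGZ}; \cite{BBEGZ}, Section 2]\label{pluri}
Let $\vartheta$ be a K\"ahler form and $\nu$ a probability measure of finite entropy. There is a unique $\vp^\vartheta_\nu\in\cE^1(X,\vartheta)$ with supremum $0$ and $\MA_\vartheta(\vp^\vartheta_\nu)=\nu$. It attains the supremum
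\[
E^*_\vartheta(\nu)=\sup_{\psi\in\cE^1(X,\vartheta)}\Big(E_\vartheta(\psi)-\int_X\psi\,d\nu\Big).
\]
Suppose $\nu_k\to\nu$ weakly with bounded entropy. Then $\vp^\vartheta_{\nu_k}\to\vp^\vartheta_\nu$ in $d_1$, $E_\vartheta^*(\nu_k)\to E_\vartheta^*(\nu)$, and $\int\vp^\vartheta_{\nu_k}d\nu'\to\int\vp^\vartheta_\nu d\nu'$ for every $\nu'$ of finite entropy.
\end{thm}

We write $\vp_\nu=\vp_\nu^\omega$ and $I(\vp,\psi)=\int(\vp-\psi)(d\nu_\psi-d\nu_\vp)$. By \cite{BBEGZ,Da}, $I$ satisfies the triangle inequality up to a constant factor, and it defines the $d_1$ topology on potentials with supremum $0$. Moreover,
\begin{equation}\label{IJ}
I(\psi,\vp_\nu)\leq(n+1)\Big(E_\omega^*(\nu)-E(\psi)+\int_X\psi\,d\nu\Big).
\end{equation}
Functions $\vp\in\cE^1$ have zero Lelong numbers, so $e^{-\vp}\in L^p$ for all $p<\infty$ \cite{GZ}.

\subsection{The Monge--Amp\`ere equation}
We use the theorems of Aubin and Yau freely, together with the following results.

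\begin{thm}\label{MA}
Let $\vartheta$ be a K\"ahler form with $\omega/2\leq\vartheta\leq2\omega$. Let $\vp\in\cE^1(X,\vartheta)$ with $\sup\vp=0$.
\begin{enumerate}
\item \cite{Ti} $\int e^{-a_0\vp}dV\leq C$, where $a_0>0$ and $C$ depend only on $(X,\omega)$.
\item \cite{Ko1,Ko2} If $\MA_\vartheta(\vp)=h\,dV$ with $h\in L^p$, $p>1$, then $\vp$ is H\"older continuous, and $\|\vp\|_\infty$ is bounded in terms of $(X,\omega)$, $p$ and $\|h\|_{L^p}$.
\item (\cite{Pa}; \cite[Appendix B]{BBEGZ}) If $h=e^{\psi^+-\psi^-}$ with $\psi^\pm$ bounded and quasi-plurisubharmonic, then $\vp$ has bounded Laplacian.
\item \cite{Wa} If $\vp$ has bounded Laplacian and $h$ is positive and H\"older continuous, then $\vp\in C^{2,\gamma}$ for some $\gamma>0$. This is a local result, and it comes with an interior estimate.
\end{enumerate}
\end{thm}

\subsection{Geodesics}
For K\"ahler potentials $\psi_0,\psi_1$, let $v(\psi_0,\psi_1)$ be the initial velocity of the weak geodesic from $\psi_0$ to $\psi_1$, parametrized by $[0,1]$.

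\begin{thm}\label{geo}
Let $\psi_0,\psi_1$ be K\"ahler potentials of class $C^4$, and let $v=v(\psi_0,\psi_1)$.
\begin{enumerate}
\item (\cite{Ch,CTW}; see \cite[Lemma 2.2]{LW} for this form) Fix $\gamma>0$. On a set of pairs which is bounded in $C^{3,\gamma}$ and whose K\"ahler forms have a positive lower bound, $v$ is uniformly Lipschitz and depends continuously on the pair in the uniform norm.
\item \cite{Da} We have $|v|\leq\|\psi_1-\psi_0\|_\infty$ and $\int v\,d\nu_{\psi_0}=E(\psi_1)-E(\psi_0)$. For $p\geq1$, $\|v\|_{L^p(\nu_{\psi_0})}$ equals the distance $d_p(\psi_0,\psi_1)$. In particular $d_1\leq d_p$.
\item (\cite{BB}; see also \cite[Section 4]{CC2}) For a smooth closed form $\chi\geq0$,
\[
(K_0+J_\chi)(\psi_1)-(K_0+J_\chi)(\psi_0)\geq\int_X v\,(\ul R-R_{\psi_0}+\tr_{\psi_0}\chi-\ul\chi)\,d\nu_{\psi_0}.
\]
\end{enumerate}
\end{thm}

Parts (2) and (3) are usually stated for smooth potentials. They extend to $C^4$ potentials by approximation, using (1).

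\section{Apriori estimates}

The three estimates in this section follow the scheme of Chen and Cheng \cite{CC1,CC2}, and the test functions are essentially theirs. We need versions which use one-sided inequalities and allow an $L^q$ error and a singular weight, so we give the proofs. Scalar curvature in $L^q$ was treated in \cite{LZZ}, and divisorial weights were used in \cite{PT,Liu}.

In each statement, $f\geq0$ is continuous and $W>0$ is smooth. The constants depend only on the background data, the exponents and the bound $C_1$.

\subsection{Bounds for the volume ratio}
We use the following consequence of H\"older's inequality. Let $h,\Phi\geq0$, and suppose that $\|h\|_{L^p}$ and $\int\Phi^ah\,dV$ are bounded for some $p,a>1$. Then
\begin{equation}\label{holder}
\|\Phi h\|_{L^t}\leq C\quad\text{for some }t=t(p,a)>1.
\end{equation}
Indeed, $\int(\Phi h)^t\leq(\int\Phi^ah)^{t/a}(\int h^{t(a-1)/(a-t)})^{1-t/a}$, and the last power of $h$ tends to $1$ as $t\to1$.

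\begin{prop}\label{upper}
Let $\vartheta$ be as in Theorem \ref{MA}, and let $\vp$ be a smooth K\"ahler potential for $\vartheta$ with $\sup\vp=0$. Write $\nu=\MA_\vartheta(\vp)=e^uW\,dV$. Suppose that
\[
\Delta_\vp u\geq-C_1\tr_\vp\vartheta-f,\qquad \|W\|_{L^r},\ \int_Xu\,d\nu,\ \|f\|_{L^{n+2}(\nu)}\leq C_1,
\]
where $\Delta_\vp$ and $\tr_\vp$ refer to $\vartheta+\ddb\vp$. Then $u\leq C$.
\end{prop}

\begin{proof}
Since $-ue^u\leq1$, we have $\int|u|\,d\nu\leq C$. Choose a smooth $\Phi$ with
\[
1+|u|+f^{n+1}\leq\Phi\leq2+|u|+f^{n+1},
\]
and put $A=\int\Phi\,d\nu\in[1,C]$. Solve $\MA_\vartheta(\psi)=A^{-1}\Phi\nu$ with $\sup\psi=0$. The arithmetic-geometric mean inequality gives $\Delta_\vp\psi\geq c\Phi^{1/n}-\tr_\vp\vartheta$.

By Theorem \ref{MA}(1) and H\"older's inequality, there is $a_1\in(0,1)$ such that $\int(e^{-a_1\vp}+e^{-a_1\psi})W\,dV\leq C$. Put
\[
\Lambda=C_1+1,\qquad\kappa=a_1/\Lambda,\qquad\eps=a_1/3,\qquad G=u+\eps\psi-\Lambda\vp.
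\]
Then $\Delta_\vp G\geq c\eps\Phi^{1/n}-\Phi^{1/(n+1)}-n\Lambda$. Hence $\Delta_\vp G\geq-C$ everywhere, and $\Delta_\vp G\geq1$ outside $Z=\{\Phi\leq B\}$ for a uniform $B$.

As in \cite[Lemma 2.4]{LW}, we integrate $\Delta_\vp e^{\kappa G}\geq\kappa e^{\kappa G}\Delta_\vp G$ against $\nu$. Since $|u|\leq B$ on $Z$ and $\psi\leq0$, this gives
\[
\int_Xe^{\kappa G}d\nu\leq C\int_Ze^{\kappa G}d\nu\leq C\int_Xe^{-a_1\vp}W\,dV\leq C.
\]
As $\vp\leq0$, we get $\int e^{(1+\kappa)u+\kappa\eps\psi}W\,dV\leq C$. Let $t=(1+\kappa/2)/(1+\kappa)$. Since $\eps(2+\kappa)\leq a_1$,
\[
\int e^{(1+\frac\kappa2)u}W\,dV\leq\Big(\int e^{(1+\kappa)u+\kappa\eps\psi}W\,dV\Big)^t\Big(\int e^{-\eps(2+\kappa)\psi}W\,dV\Big)^{1-t}\leq C.
\]
By \eqref{holder}, $e^uW$ is bounded in $L^p$ for some $p>1$. The last estimate also bounds $\int u^2d\nu$, and therefore $\int\Phi^{(n+2)/(n+1)}d\nu$. By \eqref{holder} again, $\Phi e^uW$ is bounded in $L^p$ for some $p>1$. Theorem \ref{MA}(2) now bounds $\vp$ and $\psi$.

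A maximum point of $G$ lies in $Z$, where $u\leq B$. Thus $G\leq C$, and so $u\leq C$.
\end{proof}

\begin{prop}\label{lower}
Let $\vp\in\cH$ with $\sup\vp=0$ and $\nu_\vp=e^uW\,dV$. Suppose that
\[
\Delta_\vp u\leq C_1\tr_\vp\omega+f,\qquad\|W\|_{L^r},\ \sup u,\ \|f\|_{L^{n+2}(\nu_\vp)}\leq C_1.
\]
Then $\|\vp\|_\infty+\|u\|_\infty\leq C$.
\end{prop}

\begin{proof}
Theorem \ref{MA}(2) bounds $\vp$. Choose a smooth $f_1$ with $f+1\leq f_1\leq f+2$. Solve
\[
\nu_\psi=A^{-1}(e^{-u}+f_1^n)\nu_\vp,\qquad\sup\psi=0,
\]
where $A\in[1,C]$ is the normalizing constant. By \eqref{holder} and Theorem \ref{MA}(2), $\psi$ is bounded. Also $N\tr_\vp\omega_\psi\geq e^{-u/n}+f$ for a uniform $N$. With $\Lambda=C_1+N$ we obtain
\[
\Delta_\vp(u-N\psi+\Lambda\vp)\leq n\Lambda-e^{-u/n}.
\]
So $u\geq-n\log(n\Lambda)$ at a minimum point of $u-N\psi+\Lambda\vp$, and the result follows.
\end{proof}

\subsection{Integral bounds for the Laplacian}
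In the next statement, $s$ is either $\prod s_i$ or the constant $1$.

\begin{prop}\label{Lp}
Let $p\geq2$, and let $\vp\in\cH$ with $\nu_\vp=e^uW\,dV$. Suppose that
\[
\Delta_\vp u\leq C_1\tr_\vp\omega+f,\qquad\|\vp\|_\infty,\ \|u\|_\infty,\ \|f\|_{L^{(n-1)p+1}(\nu_\vp)}\leq C_1,
\]
and that, for some $N\geq1$,
\begin{equation}\label{weight}
W+W^{-1}+|\nabla\log W|_\omega+|\nabla^2\log W|_\omega\leq C_1|s|^{-N}.
\end{equation}
Then $\tr_\omega\omega_\vp$ is uniformly bounded in $L^p$ on each compact subset of $\{s\neq0\}$.
\end{prop}

\begin{proof}
Write $T=\tr_\omega\omega_\vp$, $\tau=\tr_\vp\omega$ and $\nu=\nu_\vp$. We have $T^n\geq e^uW$ and $T\leq\tau^{n-1}e^uW$. Therefore
\begin{equation}\label{alg}
T\geq c|s|^N,\qquad\tau\geq c|s|^NT^{\frac1{n-1}}.
\end{equation}
Also $|\partial h|_\omega^2\leq T|\partial h|_\vp^2$ for every function $h$.

Put $\ell=\eps_0\log|s|^2$, with $\eps_0>0$ so small that $\ddb\ell\geq-\omega/2$. On $\{s\neq0\}$ define
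\[
G=u+\Lambda(\vp-\ell)-\vp^2,\qquad Y=Te^{-bG}.
\]
Fix $\Lambda$ so large that $-\Delta_\vp G\geq\tau+2|\partial\vp|_\vp^2-f-C$. The constant $b$ will be taken large, and $C$ does not depend on it. From the definition of $G$,
\begin{equation}\label{G}
\Delta_\omega u\geq\Delta_\omega G-C(T+1),\qquad|\partial(u+\log W-G)|_\omega\leq C(|\partial\vp|_\omega+|s|^{-N}).
\end{equation}
The Aubin--Yau inequality reads $\Delta_\vp\log T\geq T^{-1}\Delta_\omega(u+\log W)-C\tau$. For large $b$ it gives
\begin{equation}\label{logY}
\Delta_\vp\log Y\geq\frac{\Delta_\omega G}T+\frac b2\tau+2b|\partial\vp|_\vp^2-Cb(f+|s|^{-2N}).
\end{equation}

The function $Y^p$ is a smooth function times $|s|^{2pb\Lambda\eps_0}$. For large $b$ we may therefore integrate by parts on $X$. First,
\begin{equation}\label{ibp}
\int_XY^p\Delta_\vp\log Y\,d\nu=-p\int_XY^p|\partial\log Y|_\vp^2\,d\nu.
\end{equation}
Next, $Y^pT^{-1}d\nu=Y^{p-1}e^{u-bG}W\,dV$. Integrating by parts with respect to $\omega$, we get
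\begin{align*}
\int_X\frac{Y^p}T\Delta_\omega G\,d\nu
&=\int_X\frac{Y^p}T\re\big\langle\partial G,\ b\,\partial G-(p-1)\partial\log Y-\partial(u+\log W)\big\rangle_\omega d\nu\\
&\geq-\int_X\frac{Y^p}T\big(|\partial\log Y|_\omega^2+|\partial\vp|_\omega^2+|s|^{-2N}\big)d\nu\\
&\geq-\int_XY^p\big(|\partial\log Y|_\vp^2+|\partial\vp|_\vp^2+C|s|^{-3N}\big)d\nu.
\end{align*}
In the second line we used \eqref{G} and Young's inequality, with $b\geq1+p^2+C^2$. Combining this with \eqref{logY} and \eqref{ibp}, we obtain
\begin{equation}\label{Ytau}
\int_XY^p\tau\,d\nu\leq C_2\int_XY^p(f+|s|^{-3N})\,d\nu.
\end{equation}

The part of the right side where $\tau\geq2C_2(f+|s|^{-3N})$ is absorbed by the left side. Elsewhere, \eqref{alg} gives $T\leq C(1+f)^{n-1}|s|^{-4N(n-1)}$. There the integrand is at most
\[
C_b(1+f)^{(n-1)p+1}|s|^{2pb\Lambda\eps_0-4N(n-1)p-3N}.
\]
We fix $b$ so that the power of $|s|$ is positive. Then $\int Y^p\tau\,d\nu$ is bounded, and \eqref{alg} gives the claim.
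\end{proof}

\subsection{From integral bounds to pointwise bounds}

\begin{prop}\label{local}
There is $p_n>2n$ with the following property. Let $\Phi$ be smooth and strictly plurisubharmonic on $B_2\subset\mathbb C^n$. Put $g=(\Phi_{i\bar j})$, $H=\log\det g$, $T=\sum g_{i\bar i}$ and $R=-\Delta_gH$. Suppose that
\[
\|\Phi\|_\infty+\|H\|_\infty+\|T\|_{L^{p_n}}+\|R\|_{L^{p_n}}\leq C_1.
\]
Then on $B_{1/2}$ we have $C^{-1}\leq g\leq C$ and $\|H\|_{W^{2,p_n}}+\|\Phi\|_{C^{3,\gamma}}\leq C$, for a uniform $\gamma>0$.
\end{prop}

\begin{proof}
Since $\Ric(g)=-\ddb H$, the Bochner formula gives the identity of \cite{CC1}:
\[
e^{-\frac H2}\Delta_g(e^{\frac H2}|\partial H|_g^2)=|H_{,ij}+\tfrac12H_iH_j|_g^2+|H_{i\bar j}|_g^2-2\re\langle\partial R,\partial H\rangle_g-\tfrac12R|\partial H|_g^2.
\]
Also $\Delta_gT\geq\sum H_{k\bar k}\geq-T|H_{i\bar j}|_g$. Hence $y=e^{H/2}|\partial H|_g^2+T+1$ satisfies
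\[
-\Delta_gy\leq2e^{H/2}\re\langle\partial R,\partial H\rangle_g+C(|R|+T)y.
\]

Multiply by $\zeta^2y^k$, where $k\geq1$ and $\zeta\geq0$ is a cut-off function, and integrate against the volume form of $g$. We move the derivative off $R$, using $\Delta_gH=-R$ and $|\partial H|_g^2\leq Cy$. The first term on the right then contributes at most
\[
C\int\zeta^2(R^2+|R|)y^{k+1}+C\int|R|\,y^{1/2}\big(k\zeta^2y^{k-1}|\partial y|_g+\zeta y^k|\partial\zeta|_g\big).
\]
We have $|\partial\zeta|_g^2\leq CT^{n-1}|\nabla\zeta|^2$. With $l=(k+1)/2$, Young's inequality yields
\[
\int|\partial(\zeta y^l)|_g^2\leq Cl^2\int(\zeta^2+|\nabla\zeta|^2)(1+R^2+T^{n-1})y^{2l}.
\]

Fix $a<2$ with $a^*=2na/(2n-a)>2$, and fix $c\in(2,a^*)$. By H\"older's inequality, $\|\nabla h\|_{L^a}^2\leq C\|T\|_{L^{a/(2-a)}}\int|\partial h|_g^2$. Take $p_n$ so large that this norm of $T$, and the $L^{c/(c-2)}$ norm of $R^2+T^{n-1}$, are controlled. The Sobolev inequality then gives
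\[
\|\zeta y^l\|_{L^{a^*}}\leq Cl\,\|(\zeta+|\nabla\zeta|)y^l\|_{L^c}\qquad(l\geq1).
\]
Since $a^*>c$, Moser iteration and the usual interpolation argument give $\sup_{B_1}y\leq C\|y\|_{L^1(B_{3/2})}$. To bound the right side, test $\Delta_gH=-R$ against $\zeta^2H$. This gives $\int\zeta^2|\partial H|_g^2\leq C\int(|R|+|\partial\zeta|_g^2)\leq C$.

Thus $C^{-1}\leq g\leq C$ and $|\nabla H|\leq C$ on $B_1$. Theorem \ref{MA}(4) bounds $g$ in a H\"older norm. The remaining bounds follow from the $L^p$ estimate for $\Delta_gH=-R$ and the Schauder estimate for $\Delta_g\Phi_k=H_k$.
\end{proof}

From now on, $q=(n-1)^2p_n+1$.

\begin{cor}\label{cpt}
Let $\psi$ be a K\"ahler potential of class $C^4$ with $E(\psi)=0$, and let $H=\log(\omega_\psi^n/\omega^n)$. Suppose that
\[
|\Delta_\psi H|\leq C_1\tr_\psi\omega+f,\qquad\Ent(\nu_\psi|dV),\ \|f\|_{L^q(\nu_\psi)}\leq C_1.
\]
Then $C^{-1}\omega\leq\omega_\psi\leq C\omega$ and $\|H\|_{W^{2,p_n}}+\|\psi\|_{C^{3,\gamma}}\leq C$.
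\end{cor}

\begin{proof}
By approximation in $C^4$ we may assume that $\psi$ is smooth. Propositions \ref{upper} and \ref{lower}, with $W=1$, bound $H$ and the oscillation of $\psi$. Proposition \ref{Lp}, with $s=1$, bounds $\tr_\omega\omega_\psi$ in $L^{(n-1)p_n}$. So $\tr_\psi\omega$ and $R_\psi$ are bounded in $L^{p_n}$. Now apply Proposition \ref{local} in finitely many charts.
\end{proof}

\section{Scalar curvature with a small error in $L^1$}

In this section we prove Theorem \ref{main3}. Let $q'=q/(q-1)$. The idea is to replace $\vp_k$ by a minimizer of $K_0+B\,d_{q'}(\vp_k,\cdot)$. Formally, such a minimizer has $\|R-\ul R\|_{L^q}\leq B$.

For the squared $L^2$ distance, the corresponding equation was introduced by Streets \cite{St} and solved by Li and Wang \cite{LW} using degree theory. We adapt their approach to a regularized $L^{q'}$ distance.

\begin{lem}\label{resolvent}
There is $B_0=B_0(X,\omega)$ with the following property. Let $B\geq B_0$ and $0<\eps\leq1$. Let $\vp\in\cH$ satisfy $E(\vp)=0$ and $\|\vp\|_\infty+\Ent(\nu_\vp|dV)\leq C_1$. Then there is a K\"ahler potential $\psi\in C^4$ with $E(\psi)=0$ and
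\begin{equation}\label{desc}
K_0(\psi)+B\,d_{q'}(\psi,\vp)\leq K_0(\vp)+B\eps,
\end{equation}
which satisfies the conclusion of Corollary \ref{cpt} with constants depending only on $(X,\omega)$, $B$ and $C_1$.
\end{lem}

\begin{proof}
\emph{The forcing term.} For a K\"ahler potential $\psi\in C^4$ with $E(\psi)=0$, put $v=v(\psi,\vp)$ and
\[
N=\Big(\int_X(v^2+\eps^2)^{q'/2}d\nu_\psi\Big)^{1/q},\qquad\Xi=\frac BN\,v\,(v^2+\eps^2)^{q'/2-1}.
\]
Then $\|\Xi\|_{L^q(\nu_\psi)}\leq B$. Let $\Xi_0=\Xi-\int\Xi\,d\nu_\psi$. By Theorem \ref{geo}(2), $\int v\,d\nu_\psi=0$ and $N^{q-1}\geq d_{q'}(\psi,\vp)$. Since $q'<2$ and $N\geq\eps^{q'-1}$,
\begin{equation}\label{pair}
\int_Xv\,\Xi_0\,d\nu_\psi\geq\frac BN(N^q-\eps^{q'})\geq B\,d_{q'}(\psi,\vp)-B\eps.
\end{equation}

\emph{The fixed point problem.} Fix $A>0$ with $\chi=\Ric(\omega)+A\omega\geq0$, and fix $\alpha\in(0,1)$. Given $u\in C^{2,\alpha}(X)$, solve
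\[
\omega_{\hat\psi}^n=e^{u+A\hat\psi}\omega^n,
\]
and put $\psi=\hat\psi-E(\hat\psi)$. By the Aubin--Yau estimates and the implicit function theorem, $u\mapsto\psi$ is continuous into $C^{4,\alpha}$. It maps bounded sets to bounded sets on which $\omega_\psi$ has a positive lower bound.

Define $\mathcal Tu$ by
\[
\Delta_\psi(\mathcal Tu)=\tr_\psi\chi-\ul\chi+\Xi_0,\qquad\int_X\mathcal Tu\,dV=0.
\]
By Theorem \ref{geo}(1), the right side is uniformly Lipschitz for $u$ in a bounded set, and it depends continuously on $u$. The Schauder estimates show that $\mathcal T:C^{2,\alpha}\to C^{2,\alpha}$ is continuous and compact.

\emph{The apriori bound.} Suppose that $u=t\,\mathcal Tu$ with $t\in[0,1]$. Then
\begin{equation}\label{path}
R_\psi-\ul R=(1-t)(\tr_\psi\chi-\ul\chi)-t\,\Xi_0.
\end{equation}
Consider the functional
\[
L_t=K_0+(1-t)J_\chi=\Ent(\nu_\bullet|dV)-tJ_{\Ric(\omega)}+(1-t)AJ_\omega.
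\]
Theorem \ref{geo}(3), \eqref{path} and \eqref{pair} give
\begin{equation}\label{Lt}
L_t(\psi)+tB\,d_{q'}(\psi,\vp)\leq L_t(\vp)+B\eps\leq C.
\end{equation}
By \eqref{Jbd}, $J_{\Ric(\omega)}(\psi)\leq B_0\,d_{q'}(\psi,\vp)+C$ for a suitable $B_0(X,\omega)$. Since $J_\omega\geq0$ and $B\geq B_0$, \eqref{Lt} bounds the entropy of $\nu_\psi$.

By \eqref{path}, Corollary \ref{cpt} now applies to $\psi$, with constants independent of $t$ and $\eps$. For fixed $\vp$ and $\eps$, Theorem \ref{geo}(1) then bounds the Lipschitz norm of $\Xi_0$. This bounds $\|u\|_{C^{2,\alpha}}$ independently of $t$.

The Leray--Schauder theorem gives a fixed point of $\mathcal T$. For the corresponding $\psi$, \eqref{desc} is \eqref{Lt} with $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
After passing to a subsequence and subtracting constants, we may assume $E(\vp_k)=0$. Choose $B\geq B_0$ with $B\geq1+\|f_k-\ul R\|_{L^q(\nu_{\vp_k})}$ for all $k$. Let $\psi_k$ be given by Lemma \ref{resolvent} with $\vp=\vp_k$ and $\eps=1/k$. Then $\|\psi_k-\vp_k\|_\infty\leq C$.

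Apply Theorem \ref{geo}(2) and (3) to the geodesic from $\vp_k$ to $\psi_k$, with $\chi=0$:
\[
K_0(\psi_k)-K_0(\vp_k)\geq-(B-1)\,d_{q'}(\vp_k,\psi_k)-C\|e_k\|_{L^1(\nu_{\vp_k})}.
\]
Comparing with \eqref{desc}, we find
\[
d_{q'}(\vp_k,\psi_k)\leq B/k+C\|e_k\|_{L^1(\nu_{\vp_k})}\to0.
\]
A subsequence of $\psi_k$ converges in $C^3$ to a potential $\psi$ with the regularity stated in the theorem. Along this subsequence $\vp_k\to\psi$ in $d_1$, and hence in $L^1$. So $\vp=\psi$.
\end{proof}

\section{Regularity of local minimizers}

In this section we prove Theorem \ref{main2}. We normalize $\sup\vp_*=0$ and put $\nu_*=\nu_{\vp_*}$. By \eqref{entcomp}, $\nu_*$ has finite entropy. We replace $J_\eta$ by a difference quotient with step $\delta$, and $\mu$ by a smooth measure $\mu_j$. We then let $\delta\to0$, and finally $j\to\infty$.

\subsection{A difference quotient for $J_\eta$}
Let $\vartheta_\delta=\omega+\delta\eta$. Throughout, $\delta>0$ is so small that $\omega/2\leq\vartheta_\delta\leq2\omega$. For $\nu$ of finite entropy, put
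\[
Q_\delta(\nu)=\frac{E^*_{\vartheta_\delta}(\nu)-E^*_\omega(\nu)}\delta.
\]
The following lemma is a form of the differentiation formula in \cite{BJ}. We include a short proof.

\begin{lem}\label{quot}
As $\delta\to0$, $Q_\delta(\nu)\to J_\eta(\vp_\nu)$ uniformly on sets of bounded entropy.
\end{lem}

\begin{proof}
The heat flow of $\omega$ does not increase entropy. By Theorem \ref{pluri}, it therefore suffices to consider smooth positive measures. Let $\nu$ be one, with entropy at most $C_1$.

For $a\in[0,\delta]$ let $\phi_a=\vp_\nu^{\vartheta_a}$. By \eqref{dual} and Theorem \ref{MA}(1), $\int|\phi_a|\,d\nu\leq C$. This bounds all the mixed integrals
\[
\int_X\phi_a\,\eta^i\wedge\vartheta_a^{n-i-l}\wedge(\vartheta_a+\ddb\phi_a)^l.
\]
Hence $P(b,t)=E_{\vartheta_b}(t\phi_a)$ is $V_{\vartheta_b}^{-1}$ times a polynomial in $(b,t)$ with bounded coefficients.

Up to constants, $\phi_a$ depends smoothly on $a$, and it is a critical point of $E_{\vartheta_a}-\int\cdot\,d\nu$. Therefore $\frac d{da}E^*_{\vartheta_a}(\nu)=\partial_bP(a,1)$. It follows that $E^*_{\vartheta_a}(\nu)=E^*_\omega(\nu)+O(\delta)$, and that $Q_\delta(\nu)=\partial_bP(a,1)$ for some $a\in[0,\delta]$. Fix this $a$.

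Choose $C_0>0$ with $\eta\leq C_0\omega$. Put $t=(1+C_0\delta)^{-1}$ and $\psi=t\phi_a$. Then $\psi\in\cH$ and $\sup\psi=0$. By \eqref{J} and the bound on $P$,
\[
Q_\delta(\nu)=J_\eta(\psi)+O(\delta),\qquad E(\psi)-\int_X\psi\,d\nu=E^*_\omega(\nu)+O(\delta).
\]
So $I(\psi,\vp_\nu)=O(\delta)$ by \eqref{IJ}.

Now take any such measures $\nu_k$ and any $\delta_k\to0$. After passing to a subsequence, $\vp_{\nu_k}$ converges in $d_1$. The corresponding $\psi_k$ have the same limit. Since $J_\eta$ is continuous, $Q_{\delta_k}(\nu_k)-J_\eta(\vp_{\nu_k})\to0$.
\end{proof}

\subsection{The approximating system}
Let $s=\prod s_i$. Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
\zeta_j=\zeta(j|s|^2),\qquad w_j=c_j(\zeta_jw+1-\zeta_j),\qquad\mu_j=w_j\,dV,
\]
where $c_j\to1$ makes $\mu_j$ a probability measure. The $w_j$ are smooth and positive, and they converge to $w$ in $L^r$. They satisfy \eqref{weight} uniformly in $j$, because $j\leq2|s|^{-2}$ wherever $\zeta_j\neq1$.

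By \eqref{dual}, $\log w\in L^1(\nu_*)$. Since $|\log w_j|\leq|\log w|+C$, dominated convergence gives
\begin{equation}\label{recov}
\Ent(\nu_*|\mu_j)\to\Ent(\nu_*|\mu).
\end{equation}

To single out $\nu_*$ among the minimizers we add a penalty. Choose smooth invariant functions $h_1,h_2,\dots$ with $\|h_l\|_{C^l}\leq2^{-l}$, whose span is dense in the continuous invariant functions. Put
\[
\Psi(\nu)=\frac12\sum_l\Big(\int_Xh_l\,d(\nu-\nu_*)\Big)^2,\qquad g_\nu=\sum_l\Big(\int_Xh_l\,d(\nu-\nu_*)\Big)h_l.
\]
Then $\Psi$ is weakly continuous, with derivative $g_\nu$ at $\nu$. Among invariant probability measures it vanishes only at $\nu_*$. The map $\nu\mapsto g_\nu$ is bounded and weakly continuous into $C^\infty(X)$.

Let $\mathcal B_j$ be the set of invariant probability measures $\nu$ with
\begin{equation}\label{constr}
\Ent(\nu|\mu_j)\leq\Ent(\nu_*|\mu)+1,\qquad d_1(\vp_\nu,\vp_*)\leq\rho.
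\end{equation}
By \eqref{entcomp}, these measures have entropy bounded independently of $j$. By Theorem \ref{pluri}, $\mathcal B_j$ is weakly compact, and the functional
\[
K_{j,\delta}(\nu)=\Ent(\nu|\mu_j)-Q_\delta(\nu)+\Psi(\nu)
\]
is lower semicontinuous on it. For large $j$ we have $\nu_*\in\mathcal B_j$. Let $\nu_{j,\delta}$ be a minimizer of $K_{j,\delta}$ on $\mathcal B_j$.

\begin{lem}\label{conv}
As $(j,\delta)\to(\infty,0)$, we have $\nu_{j,\delta}\to\nu_*$ weakly and $\Ent(\nu_{j,\delta}|\mu_j)\to\Ent(\nu_*|\mu)$. In particular, there are $j_0$ and $\delta_0$ such that both inequalities in \eqref{constr} are strict for $\nu_{j,\delta}$ when $j\geq j_0$ and $\delta\leq\delta_0$.
\end{lem}

\begin{proof}
Let $\nu$ be the weak limit of $\nu_{j,\delta}$ along some sequence $(j,\delta)\to(\infty,0)$. Then $\vp_\nu$ is invariant and $d_1(\vp_\nu,\vp_*)\leq\rho$. By Lemma \ref{quot}, $Q_\delta(\nu_{j,\delta})\to J_\eta(\vp_\nu)$. Using \eqref{recov} and the hypothesis on $\vp_*$, we get
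\begin{align*}
K(\vp_\nu)+\Psi(\nu)&\leq\liminf K_{j,\delta}(\nu_{j,\delta})\leq\limsup K_{j,\delta}(\nu_{j,\delta})\\
&\leq\lim K_{j,\delta}(\nu_*)=K(\vp_*)\leq K(\vp_\nu).
\end{align*}
So $\Psi(\nu)=0$, that is, $\nu=\nu_*$, and equality holds throughout. This gives the convergence of the entropies. The potentials converge in $d_1$ by Theorem \ref{pluri}.
\end{proof}

\begin{lem}\label{EL}
Let $j\geq j_0$ and $\delta\leq\delta_0$. Put $\nu=\nu_{j,\delta}$, $\vp=\vp_\nu$, $\phi=\vp_\nu^{\vartheta_\delta}$ and $W=w_je^{-g_\nu}$. Then $\vp$ and $\phi$ are smooth K\"ahler potentials, and
\begin{equation}\label{system}
\MA_\omega(\vp)=\MA_{\vartheta_\delta}(\phi)=e^uW\,dV,\qquad u=\frac{\vp-\phi}\delta+\mathrm{const}.
\end{equation}
\end{lem}

\begin{proof}
Define $u$ by this formula, with the constant chosen so that $\nu'=e^uW\,dV$ has mass $1$. The density of $\nu'$ is invariant and lies in every $L^p$. By Lemma \ref{conv} and Theorem \ref{pluri}, $\nu_t=(1-t)\nu+t\nu'$ lies in $\mathcal B_j$ for small $t>0$.

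Since $E^*$ is defined as a supremum,
\begin{align*}
E^*_\omega(\nu_t)&\leq E^*_\omega(\nu)-t\int_X\vp_{\nu_t}\,d(\nu'-\nu),\\
E^*_{\vartheta_\delta}(\nu_t)&\geq E^*_{\vartheta_\delta}(\nu)-t\int_X\phi\,d(\nu'-\nu).
\end{align*}
Insert these in $K_{j,\delta}(\nu_t)\geq K_{j,\delta}(\nu)$ and use the convexity of entropy. Dividing by $t$ and letting $t\to0$, we get
\[
0\leq\Ent(\nu'|\mu_j)-\Ent(\nu|\mu_j)+\int_X(g_\nu-u)\,d(\nu'-\nu)=-\Ent(\nu|\nu').
\]
So $\nu=\nu'$, which is \eqref{system}.

By Theorem \ref{MA}(2), $\vp$ and $\phi$ are H\"older continuous. By parts (3) and (4) they lie in $C^{2,\gamma}$. The Schauder estimates then show that they are smooth.
\end{proof}

\subsection{The limit $\delta\to0$}

\begin{prop}\label{smooth}
For each $j\geq j_0$ there is $\vp_j\in\cH$ such that $\nu_j=\nu_{\vp_j}$ is a weak limit point of $\nu_{j,\delta}$ as $\delta\to0$, and
\begin{equation}\label{exact}
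\nu_j=e^{u_j}w_je^{-g_{\nu_j}}dV,\qquad\Delta_{\vp_j}u_j=\tr_{\vp_j}\eta-\ul\eta.
\end{equation}
\end{prop}

\begin{proof}
We keep the notation of Lemma \ref{EL}. In this proof, constants may depend on $j$ but not on $\delta$.

\emph{Two inequalities.} Put $\omega'=\vartheta_\delta+\ddb\phi$. By \eqref{system},
\[
\omega'=\omega_\vp+\delta(\eta-\ddb u),\qquad\frac{(\omega')^n}{\omega_\vp^n}=\frac{V_{\vartheta_\delta}}V=1+\delta\ul\eta+O(\delta^2).
\]
Apply the arithmetic-geometric mean inequality to $\tr_{\omega'}\omega_\vp$ and to $\tr_\vp\omega'$. This gives
\begin{gather}
\Delta_{\omega'}u\geq\tr_{\omega'}\eta-\ul\eta-C\delta,\label{half1}\\
e:=\tr_\vp\eta-\ul\eta-\Delta_\vp u\geq-C\delta.\label{half2}
\end{gather}
Since $\int e\,d\nu=0$, \eqref{half2} implies
\begin{equation}\label{L1}
\|e\|_{L^1(\nu)}\leq2C\delta.
\end{equation}

\emph{Uniform estimates.} The integral $\int u\,d\nu=\Ent(\nu|\mu_j)+\int g_\nu\,d\nu$ is bounded. By \eqref{half1} we may apply Proposition \ref{upper} to $\phi$, and so $u\leq C$. By \eqref{half2} we may then apply Propositions \ref{lower} and \ref{Lp} to $\vp$, with $s=1$. Thus $\vp$ and $u$ are bounded, and $\tr_\omega\omega_\vp$ and $\tr_\vp\omega$ are bounded in every $L^p$.

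The scalar curvature of $\omega_\vp$ is
\[
R_\vp=\big[\tr_\vp(\Ric(\omega)-\ddb\log W-\eta)+\ul\eta\big]+e.
\]
The term in brackets is bounded in $L^q(\nu)$. By \eqref{L1}, the hypotheses of Theorem \ref{main3} hold. Moreover,
\[
\int_X|\partial u|_\vp^2\,d\nu=-\int_Xu\,\Delta_\vp u\,d\nu\leq C,
\]
so $u$ is bounded in $W^{1,1}$ by the Cauchy--Schwarz inequality.

\emph{Passing to the limit.} Choose a sequence $\delta\to0$ along which $\vp$ converges uniformly to some $\vp_j$, and $u$ converges in $L^2$ to some $u_j$. The forms $\omega_\vp^l$, $l\leq n$, converge to $\omega_{\vp_j}^l$ as currents. They are bounded in $L^2$, so they also converge weakly in $L^2$. This gives the first equation in \eqref{exact}.

For smooth $h$, the definition of $e$ gives
\[
n\int_Xu\,\ddb h\wedge\omega_\vp^{n-1}=\int_Xh\,(n\eta\wedge\omega_\vp^{n-1}-\ul\eta\,\omega_\vp^n)-\int_Xhe\,\omega_\vp^n.
\]
In the limit we obtain the second equation in \eqref{exact} in the sense of distributions.

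By Theorem \ref{main3}, $\vp_j\in C^{3,\gamma}$, $\omega_{\vp_j}>0$ and $u_j\in W^{2,p}$ with $p>2n$. Applying the Schauder estimates to the two equations in turn shows that $\vp_j$ is smooth.
\end{proof}

\subsection{The limit $j\to\infty$}

\begin{proof}[Proof of Theorem \ref{main2}]
We have $\nu_j\in\mathcal B_j$, and $\nu_j\to\nu_*$ by Lemma \ref{conv}. Hence $\vp_j\to\vp_*$ in $d_1$, and $g_{\nu_j}\to0$ in $C^\infty(X)$. The functions $W_j=w_je^{-g_{\nu_j}}$ are bounded in $L^r$ and satisfy \eqref{weight} uniformly, with $s=\prod s_i$.

Apply Propositions \ref{upper} and \ref{lower} to \eqref{exact}. They give
\begin{equation}\label{ubd}
\|\vp_j\|_\infty+\|u_j\|_\infty\leq C,
\end{equation}
with $C$ independent of $j$. By Proposition \ref{Lp}, $\tr_\omega\omega_{\vp_j}$ is bounded in $L^p_{loc}(X\setminus D)$ for every $p$. The same then holds for $\tr_{\vp_j}\omega$.

Let $U$ be relatively compact in $X\setminus D$. For large $j$ we have $w_j=c_jw$ on $U$, and so
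\begin{equation}\label{Rj}
R_{\vp_j}=\ul\eta+\Delta_{\vp_j}g_{\nu_j}\quad\text{on }U.
\end{equation}
The right side is bounded in every $L^p(U)$. Proposition \ref{local} gives local two-sided bounds for $\omega_{\vp_j}$ and local $C^{3,\gamma}$ bounds for $\vp_j$. The Schauder estimates for \eqref{exact} then bound all derivatives on compact subsets of $X\setminus D$.

Therefore $\omega_{\vp_*}$ is a smooth K\"ahler metric on $X\setminus D$. By \eqref{Rj}, its scalar curvature is $\ul\eta$. By \eqref{ubd}, $C^{-1}\mu_j\leq\nu_j\leq C\mu_j$, and in the limit $C^{-1}\mu\leq\nu_*\leq C\mu$. Finally, $\vp_*$ is H\"older continuous by \eqref{klt} and Theorem \ref{MA}(2).
\end{proof}

\section{Properness implies existence}

\begin{proof}[Proof of Theorem \ref{main1}]
Note that $K(0)<\infty$. Let $\vp_k$ be a minimizing sequence of invariant potentials with $\sup\vp_k=0$. By properness it is bounded in $d_1$. By \eqref{Jbd}, $J_\eta(\vp_k)$ is bounded, and hence so is $\Ent(\nu_{\vp_k}|\mu)$.

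By \eqref{entcomp} and Theorem \ref{pluri}, a subsequence converges in $d_1$ to an invariant potential $\vp_*$. Since entropy is lower semicontinuous and $J_\eta$ is continuous, $\vp_*$ is a minimizer. Now apply Theorem \ref{main2}.
\end{proof}

\begin{rem}
The proof needs only one $d_1$-bounded minimizing sequence. So it also applies when $K$ is invariant under a noncompact group of automorphisms and proper modulo that group.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $\theta=\sum(\beta_i-1)\theta_i$. On potentials of finite entropy,
\[
K(\vp)=K_0(\vp)-\int_X\log w\,d\nu_\vp-J_\theta(\vp).
\]
In case (2), $w$ is bounded from above and $J_\theta=tJ_\omega+O(1)$. Hence $K\geq(\sigma-t)J_\omega-C$.

In case (1), condition \eqref{klt} holds for small $\eps$. By \eqref{dual} and \eqref{Jbd},
\[
\int_X\big|\log|s_i|^2\big|\,d\nu_\vp\leq C\Ent(\nu_\vp|dV)+C\leq CK_0(\vp)+C'(J_\omega(\vp)+1).
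\]
Hence $K\geq(1-C\eps)K_0-C\eps J_\omega-C$, and this is at least $\frac\sigma2J_\omega-C$ for small $\eps$.

In both cases $K$ is proper by \eqref{Jbd}, and Theorem \ref{main1} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We first check that $\lambda_\mu>0$. Let $\sup\vp=0$. For small $a_1>0$, \eqref{klt}, Theorem \ref{MA}(1) and \eqref{dual} give
\[
\Ent(\nu_\vp|\mu)\geq-a_1\int_X\vp\,d\nu_\vp-C\geq a_1J_\omega(\vp)-C.
\]

Now let $\chi$ be a K\"ahler form in $a[\omega]-[\eta]$. Then $\ul\chi=na-\ul\eta$, and the second hypothesis says that $\ul\chi[\omega]-(n-1)[\chi]$ is K\"ahler. Under this condition, Weinkove \cite{We} proved that $J_\chi$ has a critical point and is bounded from below. Since $J_\chi=aJ_\omega-J_\eta+O(1)$, for $a<a'<\lambda_\mu$ we get
\[
K(\vp)\geq\Ent(\nu_\vp|\mu)-aJ_\omega(\vp)-C\geq(a'-a)J_\omega(\vp)-C'.
\]
So $K$ is proper, and Theorem \ref{main1} applies.
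\end{proof}

\end{document}
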